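\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Absence of natural boundaries for mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
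\maketitle

\begin{abstract}
We prove that the mirror map of a Fuchsian operator with real exponents continues analytically along almost every planar Brownian path, and hence has no natural boundary, in each of the following cases: (1) the operator is self-dual hypergeometric of order at least four; (2) the operator is irreducible and has a conifold point; (3) the flat coordinate has a pole on at least one sheet. Case (1) answers a question of Krattenthaler and Rivoal for all their parameters. In particular, the mirror map of the quintic threefold and its Gromov--Witten potentials of all genera continue across the unit circle. In case (1) we also show that only countably many points obstruct continuation inside the unit disc, whereas uncountably many points of the unit circle are singular for some branch.
\end{abstract}

\section{Introduction}
Inverting the quotient of two solutions of a linear differential equation is a classical way to produce a function with a natural boundary. Legendre's equation gives the modular function $\lambda$, a power series in a variable $q$ which cannot be continued beyond $|q|=1$. Mirror symmetry applies the same recipe to equations of higher order. The best known result is the mirror map
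\be\label{quintic}
q-770\,q^2+171525\,q^3-\cdots
\ee
of the quintic threefold, found by Candelas, de la Ossa, Green and Parkes \cite{CdOGP91}. Such series share several properties with modular functions, for example the integrality of their coefficients \cite{LY96,KR10}.

Krattenthaler and Rivoal \cite{KR12} studied mirror maps as complex functions, for a family of hypergeometric equations of all orders $n$ which includes the quintic ($n=4$). For $n=2,3$ the unit circle is a natural boundary \cite[Theorem 1.5]{KR12}. For $n\geq4$ they continued the mirror map along a real segment and into a slit neighborhood of its endpoint \cite[Proposition 1.6]{KR12}. They left open whether there is a natural boundary for $n\geq4$, and reported that their computations suggested no answer (see the discussion after \cite[Conjecture 1.7]{KR12}). The later results known to us are local. For instance, the Gromov--Witten potentials of the quintic converge near $q=0$ \cite{CGL21}, and their behavior at the conifold point was determined in \cite{CGYZ26}.

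The purpose of this paper is to answer the question: for $n\geq4$ there is no natural boundary. In fact the mirror map continues forever along almost every Brownian path. Consequently it continues along any prescribed path after an arbitrarily small perturbation, a property which Iversen \cite{Ive14} established for inverses of functions meromorphic in the whole plane. The same holds for irreducible equations with a conifold point, hypergeometric or not.

Our starting point is the method by which Hasebe \cite{Has16} continued inverse Cauchy transforms in free probability. One continues the Cauchy transform through the support of the measure, where it picks up $-2\pi\I$ times the density, and counts preimages on the new sheet by the argument principle. The holomorphic hypergeometric period is, up to a change of variable, the Cauchy transform of a product of beta random variables, so the method applies. In \cite{Has16} the count shows that certain values are taken exactly once. Here, for even $n$, we cross the support many times, and the count shows that the quotient of periods takes the value $\infty$. We then show that one pole forces every value to be taken on every translate of a fixed compact subset of the universal cover. For odd $n$ a second crossing undoes the first, and we obtain the pole indirectly.

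Two further ideas are borrowed. Hussenot Desenonges \cite{Hus17} proved continuation along Brownian paths for inverses of surjective developing maps of projective structures, which corresponds to $n=2$. From his work we take the observation that Brownian motion hits exponentially small targets infinitely often. His theorem does not apply here, since for $n\geq4$ the monodromy does not act on our quotient by M\"obius maps. For odd $n$ we compare zeros of solutions with Lyapunov exponents, in the spirit of Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ18}.

Section \ref{sec2} introduces mirror maps, Brownian continuation and the operators to be considered. The results are stated and proved in Section \ref{sec3}. Section \ref{sec4} compares them with the modular case and proposes two conjectures.

\section{Preliminaries}\label{sec2}
We use the following notation.
\begin{enumerate}[\rm(1)]
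\item $\D$ is the unit disc, used as a universal cover, and $d$ is its hyperbolic distance.
\item $G_X(w)=\E[(w-X)^{-1}]$ is the Cauchy transform of a random variable $X$.
\item $\Cp(E)$ is the logarithmic capacity of a compact set $E$.
\item $C$ and $c$ denote positive constants which may change from line to line.
\end{enumerate}

\subsection{Mirror maps}
We call a differential operator $\LL$ of order $n\geq2$ with coefficients in $\C(z)$ {\it admissible} if it is Fuchsian, all its local exponents are real, and all its exponents at $z=0$ vanish. The monodromy around $0$ is then a single unipotent Jordan block. For a fixed constant $\kappa>0$ there are unique solutions $y_0,y_1$ with
\be
y_0=1+O(z),\qquad 2\pi\I\,y_1=y_0\log(z/\kappa)+O(z),
\ee
where the terms $O(z)$ are holomorphic at $0$. The {\it flat coordinate} is $t=y_1/y_0$. The function $q=e^{2\pi\I t}=z/\kappa+O(z^2)$ is invertible near $z=0$, and its inverse $\zz(q)$ is the {\it mirror map}. We say that $\LL$ is {\it irreducible} if its monodromy representation is.

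\subsection{Continuation along Brownian paths}
\begin{defi}
An analytic germ at $q_0\in\C$ is {\it Brownian continuable} (BC) if, for a planar Brownian motion $\beta$ started at $q_0$, almost surely the germ continues analytically along $\beta|_{[0,s]}$ for every $s>0$.
\end{defi}
For fixed $s$ the paths which admit continuation form an open set, so this event is measurable. The property excludes both a barrier to all continuations and a boundary arc for a single branch.

\begin{lem}\label{lem BC}
Let $\varphi$ be a BC germ at $q_0$.
\begin{enumerate}[\rm(1)]
\item Every path $[0,1]\to\C$ starting at $q_0$ is a uniform limit of paths along which $\varphi$ continues analytically.
\item If a continuation $\psi$ of $\varphi$ is meromorphic in a Jordan domain $\Omega$, then $\psi$ extends analytically across a dense open subset of $\partial\Omega$ of full harmonic measure.
\end{enumerate}
\end{lem}
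\begin{proof}
Wiener measure has full support, which gives (1). For the same reason, with positive probability $\beta_1\in\Omega$ and continuation along $\beta|_{[0,1]}$ leads to $\psi$. On this event $\psi$ almost surely continues through the point where $\beta$ next leaves $\Omega$. The Markov property gives (2).
\end{proof}

\subsection{Random walks on Fuchsian groups}
The following known results are needed only for hypergeometric operators of odd order. Part (1) is due to Furstenberg \cite{Fur71}; see \cite{BL96} for the moment and \cite{Kai00} for the last assertion. Part (2) is due to Furstenberg and to Guivarc'h and Raugi; see \cite[Chapter III]{BL85}.

\begin{thm}\label{thm RW}
Let $\D/\Gamma$ be a hyperbolic surface of finite area.
\begin{enumerate}[\rm(1)]
\item There are i.i.d.\ elements $g_1,g_2,\dots$ whose law has support $\Gamma$, with $\E[d(0,g_10)]<\infty$, such that $\gamma_k=g_1\cdots g_k$ has the following properties. The points $\gamma_k0$ converge almost surely to a uniformly distributed point $\zeta\in\partial\D$. There is $\ell>0$ such that $d(\gamma_k0,r_k\zeta)=o(k)$ almost surely, where $r_k\in(0,1)$ is defined by $d(0,r_k)=\ell k$.
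\item Let $A_1,A_2,\dots$ be i.i.d.\ in ${\rm GL}_n(\R)$ with $\E[\log^+\|A_1^{\pm1}\|]<\infty$. Suppose that the semigroup generated by their support preserves no finite union of nonzero proper subspaces, and contains a sequence which, after rescaling, tends to a matrix of rank one. Then there are $\lambda_1>\lambda_2$ such that for each $v\neq0$, almost surely,
\[
\tfrac1k\log\|A_k\cdots A_1v\|\to\lambda_1,\qquad \tfrac1k\log\|{\textstyle\bigwedge^2}(A_k\cdots A_1)\|\to\lambda_1+\lambda_2 .
\]
\end{enumerate}
\end{thm}

\subsection{Operators to be considered}
(1) We call $z_c\in\C$ a {\it conifold point} of $\LL$ if, with $x=z-z_c$, the solutions near $z_c$ have the form
\be\label{conifold}
v=\widetilde v(x)+\nu(v)\,p(x)\log x.
\ee
Here $\widetilde v$ and $p$ are holomorphic at $0$, the function $p\not\equiv0$ is independent of $v$ and satisfies $p(0)=0$, and the linear forms $v\mapsto\nu(v)$ and $v\mapsto\widetilde v(0)$ are nonzero. The usual conifold points of families of Calabi--Yau threefolds, with exponents $0,1,1,2$ and a transvection as monodromy, are of this kind.

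(2) Let $a_1,\dots,a_n\in(0,1)$, and suppose that this multiset is invariant under $a\mapsto1-a$. The {\it self-dual hypergeometric operator} is
\be\label{hyp}
\LL=\theta^n-z\prod_{j=1}^n(\theta+a_j),\qquad \theta=z\frac{d}{dz}.
\ee
It is admissible, with singular points $0,1,\infty$. It is irreducible, and in a suitable basis its monodromy group is generated by the companion matrices of the real polynomials $(x-1)^n$ and $\prod_j(x-e^{2\pi\I a_j})$ \cite[Proposition 3.3, Theorem 3.5]{BH89}. For this operator we always take $\log\kappa=\sum_j(\psi(1)-\psi(a_j))$, where $\psi$ is the digamma function.

Given integers $N_1,\dots,N_k\geq2$, let the $a_j$ run through the reduced fractions in $(0,1)$ with denominators $N_1,\dots,N_k$. Then $n$, $\kappa$ and $\zz/\kappa$ are the objects $\Phi_{\bf N}$, $C_{\bf N}$ and $\zz_{\bf N}$ of \cite{KR12}. The series \eqref{quintic} is $\zz_{(5)}$.

\section{Main results}\label{sec3}
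\subsection{Statements}

\begin{thm}\label{thm1}
The mirror map of every self-dual hypergeometric operator of order $n\geq4$ is BC.
\end{thm}
For $\Phi_{\bf N}=1$ the series $\zz_{\bf N}$ is rational. Hence Lemma \ref{lem BC} and \cite[Theorem 1.5]{KR12} give a complete answer to the question in the introduction.
\begin{cor}
The mirror map $\zz_{\bf N}$ has a natural boundary if and only if $\Phi_{\bf N}\in\{2,3\}$.
\end{cor}

\begin{cor}\label{cor GW}
Let $N_{g,m}$ be the Gromov--Witten invariant of the quintic threefold in genus $g$ and degree $m$. For every $g\geq0$ the series $F_g(q)=\sum_{m\geq1}N_{g,m}q^m$ is BC.
\end{cor}

The next result is not restricted to hypergeometric operators.
\begin{thm}\label{thm2}
The mirror map of an admissible operator $\LL$ is BC in each of the following cases.
\begin{enumerate}[\rm(1)]
\item Some branch of $t$ has a pole at a nonsingular point of $\LL$.
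\item $\LL$ is irreducible and has a conifold point.
\end{enumerate}
\end{thm}

The unit circle still has a special role.
\begin{thm}\label{thm3}
Let $\LL$ be a self-dual hypergeometric operator of order $n\geq4$.
\begin{enumerate}[\rm(1)]
\item There is a countable set $S$ such that $\zz$ continues analytically along every path which starts at $0$ and afterwards stays in $\{|q|<1\}\setminus S$.
\item For uncountably many points $q_*$ of the unit circle there is a path $[0,1]\to\C$ from $0$ to $q_*$ such that $\zz$ continues along its restriction to $[0,1)$ but has no limit, finite or infinite, at the endpoint.
\end{enumerate}
\end{thm}
For holonomy maps of algebraic foliations, uncountable singular sets were found earlier by Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG13}.

\subsection{Proofs}
We begin with the continuation of the Cauchy transform.

\begin{lem}\label{lem cauchy}
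Let $\LL$ be the operator \eqref{hyp} with $n\geq4$.
\begin{enumerate}[\rm(1)]
\item If $n$ is even, then $z=1$ is a conifold point.
\item If $n$ is odd, then near $z=1$ every solution is a holomorphic function of $\xi=\sqrt{1-z}$ whose derivative vanishes at $\xi=0$. Moreover $y_0\neq0$ at $\xi=0$.
\item The space of solutions has a monodromy invariant real form $V_\R$ containing $y_0$ and $y_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be the product of independent beta variables with parameters $(a_j,1-a_j)$. Then
\be
\mu(s):=\E[X^s]=\prod_{j=1}^n\frac{\Gamma(a_j+s)}{\Gamma(a_j)\Gamma(1+s)},\qquad \mu'(0)=-\log\kappa .
\ee
The operator $\LL$ sends $\sum_{m\geq0}\mu(m+s)z^{m+s}$ to $s^n\mu(s)z^s$. Differentiation at $s=0$ gives the basis of solutions
\be
u_k(z)=\E\left[\frac{(\log z+\log X)^k}{1-zX}\right],\qquad 0\leq k\leq n-1,
\ee
with $u_0=y_0$ and $u_1=2\pi\I y_1$. For $k\geq1$ the singularity of the integrand at $zX=1$ is removable, so $u_k$ is holomorphic at $z=1$.

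The remaining solution is $y_0(z)=z^{-1}G_X(1/z)$. The density of $-\log X$ is a constant times the convolution of the functions $(e^r-1)^{-a_j}$ on $(0,\infty)$. Rescaling the simplex of integration shows that it equals $r^{n/2-1}$ times a function which is analytic and positive at $r=0$. So the density $f$ of $X$ satisfies
\be
p(z):=z^{-1}f(1/z)=(z-1)^{n/2-1}\rho(z),
\ee
where $\rho$ is holomorphic and nonzero at $1$. In particular $y_0(1-0)=\E[(1-X)^{-1}]$ is finite and positive.

When $G_X$ is continued from the upper half-plane through the support near $1$, it becomes $G_X-2\pi\I f$ \cite[Section 3.2]{Has16}. Thus a counterclockwise crossing of $(1,\infty)$ near $1$ replaces $y_0$ by $y_0-2\pi\I p$. The function
\be
\omega(z)=\begin{cases}-p(z)\log(1-z),& n\text{ even},\\[2pt] \dfrac{\pi}{\sin(\pi n/2)}(1-z)^{n/2-1}\rho(z),& n\text{ odd},\end{cases}
\ee
has the same jump. Hence $y_0-\omega$ is single-valued near $1$. It has moderate growth and the finite limit $y_0(1-0)$ from the left, so it is holomorphic and nonzero at $1$. This proves (1). It also proves (2), since $(1-z)^{n/2-1}=\xi^{n-2}$ and $n-2\geq3$.

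The companion matrices provide an invariant real form $V_\R$. Let $R$ be the monodromy around $0$, so that $Ry_1=y_1+y_0$. The line $\ker(R-1)=\C y_0$ is defined over $\R$, and after multiplying $V_\R$ by a scalar we have $y_0\in V_\R$. The line $\C y_1$ is the intersection of $\ker(R-1)^2$ with the fixed space of the monodromy around $1$, so it is also defined over $\R$. Choose $b\neq0$ with $by_1\in V_\R$. Then $by_0=(R-1)by_1\in V_\R$, so $b$ is real.
\end{proof}

We now pass to a universal cover. For a hypergeometric operator of odd order $n\geq5$, let $M=\C\setminus\{\pm1\}$ with coordinate $\xi$, and put $z=1-\xi^2$. By Lemma \ref{lem cauchy}(2), the solutions continue holomorphically along all paths in $M$. In every other case let $M$ be $\C$ minus the singular points of $\LL$, with one more point removed if this is needed to make $M$ hyperbolic.

Write $M=\D/\Gamma$. Then $z$ is a $\Gamma$-invariant holomorphic function on $\D$, the solutions form an $n$-dimensional space $V$ of holomorphic functions on $\D$, and $t$ is meromorphic on $\D$. Put
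\be
R_\gamma v=v\circ\gamma,\qquad\text{so that}\quad R_{\gamma g}=R_gR_\gamma .
\ee
Let $P\in\Gamma$ correspond to the loop around $z=0$ on the initial sheet. Then $R_P$ is a single unipotent Jordan block with fixed line $\C y_0$. We fix a Hermitian norm on $V$. In the hypergeometric case we take it to be induced by a Euclidean norm on $V_\R$.

Choose small disjoint punctured discs around the punctures of $M$. The components of their preimages in $\D$ are called {\it cusp regions}, and $\Theta$ is the complement of their union. We arrange that $0\in\Theta$, and we fix a closed disc $K\subset\D$ centered at $0$ with $\Theta\subset\Gamma K$.

Minus the logarithm of a local coordinate identifies a cusp region with the half-plane $\{\re w>0\}$, and this coordinate $w$ extends to $\{\re w>-1\}$. Over $z=0$ and $z=\infty$ we take $w$ to be an affine function of $\log z$. In a cusp region the hyperbolic metric is comparable to $|dw|/(1+\re w)$. So the distance from $w=a+\I b$ to the boundary point $\I s$ is at most $C(1+\log(1+a+|s-b|))$, and $\log(1+a)$ is at most $C$ times the distance from $w$ to $\Theta$. Integrating against the Poisson kernel, we see that the harmonic measure $\omega_x$ of the cusp region containing $x$ satisfies
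\be\label{cusp}
\int d(x,x')\,\omega_x(dx')\leq C\,(1+d(x,\Theta)).
\ee

The next lemma collects two standard properties of the monodromy.
\begin{lem}\label{lem monodromy}
\begin{enumerate}[\rm(1)]
\item $\log\|R_\gamma^{\pm1}\|\leq C(1+d(0,\gamma0))$ for all $\gamma\in\Gamma$.
\item If $\LL$ is irreducible, then the orbit of a nonzero vector is not contained in a finite union of proper subspaces of $V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On the geodesic from $x_0=0$ to $\gamma0$, let $x_{i+1}$ be the first point of $\Theta$ at distance at least $1$ beyond $x_i$, or $\gamma0$ if there is none. There are at most $1+d(0,\gamma0)$ steps. Choose $\gamma_i$ with $x_i\in\gamma_iK$, the first being the identity and the last $\gamma$. Each step consists of an arc of length at most $1$, possibly followed by a passage through one cusp region. Hence $\gamma_i^{-1}\gamma_{i+1}=gQ^jg'$, where $g,g'$ and the parabolic element $Q$ belong to a fixed finite set. Since $d(0,Q^j0)\geq2\log(1+|j|)-C$, we have $\log(1+|j|)\leq C+d(x_i,x_{i+1})$. The exponents are real, so the eigenvalues of $R_Q$ have modulus one and $\|R_Q^{\pm j}\|\leq C(1+|j|)^n$. Multiplying over the steps gives the claim.

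(2) The matrices $R_\gamma$ form a subgroup of index at most two in the monodromy group. If the claim failed, the smallest finite union of subspaces containing the orbit would be invariant. Then some normal subgroup $H$ of finite index in the monodromy group would act reducibly. By Clifford's theorem $V$ would be a nontrivial direct sum of $H$-invariant subspaces. But $H$ contains a positive power of $R_P$, which is a single Jordan block.
\end{proof}

By a {\it flag} we mean a line in $V$ together with a plane containing it. A pair $(v_0,v_1)$ of independent solutions spans a flag, and the flag determines the {\it quotient} $v_1/v_0$ up to an affine map. Let $(e_0,e_1)$ be obtained from $(R_\gamma v_0,R_\gamma v_1)$ by the Gram--Schmidt process. Then
\be\label{GS}
\frac{v_1}{v_0}\circ\gamma=b(\gamma)+\epsilon(\gamma)\frac{e_1}{e_0},\qquad
|b(\gamma)|\leq\frac{\|R_\gamma v_1\|}{\|R_\gamma v_0\|},\qquad
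\epsilon(\gamma)=\frac{\|R_\gamma v_0\wedge R_\gamma v_1\|}{\|R_\gamma v_0\|^2}.
\ee
For a fixed pair $(v_0,v_1)$, Lemma \ref{lem monodromy}(1) gives
\be\label{GS bounds}
|b(\gamma)|+\epsilon(\gamma)^{-1}\leq e^{C(1+d(0,\gamma0))},\qquad \epsilon(\gamma')\leq\epsilon(\gamma)\,e^{C(1+d(\gamma0,\gamma'0))}.
\ee
Let $\EE$ be the set of flags whose quotient has no pole in $\D$. The following lemma turns one pole into a statement about all sheets.

\begin{lem}\label{lem pole}
The set $\EE$ is compact and $\Gamma$-invariant. If $t$ has a pole in $\D$, then $\EE$ is empty, and $K$ can be enlarged so that
\be\label{capacity}
\Cp\{x\in K: |e_1/e_0|(x)\geq A\}\geq c/A
\ee
for all orthonormal pairs $(e_0,e_1)$ and all $A\geq2$.
\end{lem}
\begin{proof}
Invariance is clear. Suppose that $e_1/e_0$ has a pole at $x_*$, where $e_0$ and $e_1$ vanish to orders $k_0>k_1$. Choose $r$ so that the closed disc $\Delta$ of radius $2r$ about $x_*$ lies in $\D$ and contains no other zero of $e_0e_1$. By the argument principle, all nearby pairs can be written on $\Delta$ as $e_i=Q_iU_i$, where $Q_i$ is a monic polynomial of degree $k_i$ with roots within distance $r$ of $x_*$, and $c\leq|U_i|\leq C$. Their quotients have poles, so $\EE$ is closed.

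For these pairs put
\[
\phi(x)=(x-x_*)^{k_0-k_1-1}\,\frac{Q_1(x)}{Q_0(x)}.
\]
Then $x\phi(x)\to1$ at $\infty$. There is a constant $C_1$ such that $|\phi|\leq C_1$ outside $\Delta$ and $|\phi|\leq C_1|e_1/e_0|$ on $\Delta$. So $E=\{|\phi|\geq C_1A\}$ is a compact subset of $\Delta$ on which $|e_1/e_0|\geq A$. Outside $E$ the function $\log(C_1A/|\phi|)$ is positive and superharmonic, and it equals $\log|x|+\log(C_1A)+o(1)$ at $\infty$. It therefore dominates the Green function with pole at $\infty$, whence $\Cp(E)\geq1/(C_1A)$.

Now assume that $t$ has a pole. For any independent $v_0,v_1$, the vectors $R_P^kv_0$ and $R_P^kv_0\wedge R_P^kv_1$ are polynomials in $k$. So the corresponding flags converge as $k\to\infty$, and the limit is fixed by $R_P$. A single Jordan block fixes only one flag, which here is that of $(y_0,y_1)$. This flag is not in $\EE$. As $\EE$ is closed and invariant, it is empty. The compact set of orthonormal pairs is thus covered by finitely many of the neighborhoods used above, and \eqref{capacity} follows.
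\end{proof}

\begin{lem}\label{lem brownian}
Suppose that $t$ has a pole in $\D$. Let $\varphi$ be an analytic germ at $q=0$ such that $\varphi(e^{2\pi\I t})$, defined near $z=0$ on the initial sheet, extends meromorphically to $\D$. Then $\varphi$ is BC. In particular $\zz$ is BC.
\end{lem}
\begin{proof}
Let $B$ be a Brownian motion in $\D$, run until it reaches $\partial\D$. We start it at a point $x_0$ on the initial sheet with $z(x_0)$ small.

\noindent{\bf Step 1: $t(B)$ is almost surely unbounded.}
Let $K'$ be an open disc centered at $0$, relatively compact in $\D$, with $K\subset K'$. Its Green function is at least $c$ on $K\times K$ and at most $\log(2/|x-x'|)$. For a compact set $E\subset K$ of positive capacity, consider the Green potential of its logarithmic equilibrium measure. This potential is at least $c$ on $K$. It is at most $\log(2/\Cp(E))$ everywhere by Frostman's theorem, is harmonic off $E$, and vanishes on $\partial K'$. Hence
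\be\label{hit}
\mathbb P_x(\text{$B$ hits $E$ before leaving $K'$})\geq\frac{c}{\log(2/\Cp(E))},\qquad x\in K.
\ee

Put $T_0=0$ and $\gamma_0={\rm id}$. For $k\geq1$, let $S_k$ be the first time $s\geq T_{k-1}$ with $B_s\in\Theta$. Let $\gamma_k$ be the first element, in a fixed enumeration of $\Gamma$, with $B_{S_k}\in\gamma_kK$. Let $T_k$ be the first exit time from $\gamma_kK'$ after $S_k$. All these times occur before $B$ reaches $\partial\D$, because Brownian motion in a half-plane hits the boundary line. Define
\be
D_k=\sum_{j=1}^k\bigl(1+d(\gamma_{j-1}0,\gamma_j0)\bigr).
\ee
The points $B_{T_j}$ are at bounded distance from $\Theta$, so \eqref{cusp} gives $\E[D_k]\leq Ck$. By Fatou's lemma $\liminf D_k/k<\infty$ almost surely. A decreasing summable sequence is $o(1/k)$, and therefore
\be\label{diverge}
\sum_k\frac1{D_k}=\infty\qquad\text{almost surely}.
\ee

Apply \eqref{GS} and \eqref{GS bounds} to $(y_0,y_1)$. Since $D_k\geq k+d(0,\gamma_k0)$, we have $|t\circ\gamma_k|\geq k$ wherever $|e_1/e_0|\geq e^{CD_k}$. We now use \eqref{capacity}, \eqref{hit} and conformal invariance. Conditionally on the past up to $S_k$, the probability that $|t(B)|\geq k$ at some time in $[S_k,T_k]$ is at least $c/D_k$. By \eqref{diverge} and L\'evy's conditional Borel--Cantelli lemma, this happens for infinitely many $k$ almost surely.

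\noindent{\bf Step 2: Time change.}
Almost surely $B$ avoids the poles and critical points of $t$ and the poles of the extension of $\varphi$, since these form a countable set. The process $t(B)$ is a planar Brownian motion run with the clock $\int|t'(B_s)|^2ds$. If the total clock were finite, $t(B)$ would be bounded. So it is infinite. By recurrence of planar Brownian motion, the clock of $e^{2\pi\I t(B)}$ is infinite too.

After a time change, $e^{2\pi\I t(B)}$ is thus a planar Brownian motion defined for all times. The path $B$ is a lift of it along which $e^{2\pi\I t}$ is locally biholomorphic. The local inverses continue $\varphi$ along the whole path. So $\varphi$ is BC at every small $q_0\neq0$. The strong Markov property on a small circle shows that it is BC at $0$.
\end{proof}

It remains to find a pole. At a conifold point it comes from crossing the cut many times.

\begin{proof}[Proof of Theorem \ref{thm2}]
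Case (1) is Lemma \ref{lem brownian}. In case (2), fix a cusp region over the conifold point and use the notation \eqref{conifold} there. By Lemma \ref{lem monodromy}(2) there is $\gamma$ such that $v_0=R_\gamma y_0$ satisfies $\nu(v_0)\neq0$ and $\widetilde v_0(0)\neq0$. Subtract from $R_\gamma y_1$ a multiple of $v_0$ to obtain a solution $v_1\neq0$ with $\nu(v_1)=0$. Then $v_1$ is single-valued, and it has no zero for small $x\neq0$.

After $k$ turns around $x=0$, the solution $v_0$ becomes
\be\label{sheet}
\widetilde v_0(x)+\nu(v_0)\,p(x)(\log x+2\pi\I k).
\ee
Write $p(x)=p_mx^m+O(x^{m+1})$ with $p_m\neq0$ and $m\geq1$, and substitute $x=k^{-1/m}u$. As $k\to\infty$, the function \eqref{sheet} tends to
\[
\widetilde v_0(0)+2\pi\I\,\nu(v_0)\,p_m u^m,
\]
uniformly on a small disc about a root of this polynomial. By the argument principle, \eqref{sheet} has a zero in that disc for large $k$. This zero is a pole of $v_1/v_0$, which differs from $t\circ\gamma$ by a constant. Lemma \ref{lem brownian} applies.
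\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For even $n$ we combine Lemma \ref{lem cauchy}(1) with Theorem \ref{thm2}(2). Let $n\geq5$ be odd. By Lemma \ref{lem brownian} it suffices to show that $\EE$ is empty. Suppose that it is not.

\noindent{\bf Step 1: Choice of a flag.}
The lines of the flags in $\EE$ form a compact invariant subset of $\mathbb P(V)$. Let $\Lambda$ be a minimal nonempty compact invariant subset of it. A hyperplane section of $\Lambda$ has empty interior in $\Lambda$. Otherwise finitely many of its translates would cover $\Lambda$, contrary to Lemma \ref{lem monodromy}(2). By Baire's theorem we can choose a pair $(v_0,v_1)$ with flag in $\EE$ such that $v_0$ avoids any given countable family of hyperplanes.

In a cusp region, each solution is a convergent sum of terms $e^{-\alpha w}w^j$ with $\alpha\geq0$ and $0\leq j<n$. Among the terms which occur in some solution, call {\it dominant} the one with the least $\alpha$ and, for this $\alpha$, the greatest $j$. We require the following:
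\begin{enumerate}[\rm(i)]
\item $v_0$ does not vanish at any point above $\xi=0$;
\item in every cusp region the dominant term occurs in $v_0$.
\end{enumerate}
These conditions exclude countably many hyperplanes; for (i) we use the last assertion of Lemma \ref{lem cauchy}(2).

The function $v_1/v_0$ is holomorphic and nonconstant on $\D$. The zeros of $dz$ are the points above $\xi=0$, and they are simple. By (i) and Lemma \ref{lem cauchy}(2), $d(v_1/v_0)$ vanishes at these points. Hence
\be\label{h}
h=z\,\frac{d(v_1/v_0)}{dz}
\ee
is holomorphic on $\D$ and not identically zero.

\noindent{\bf Step 2: An upper bound for $h$.}
With $\epsilon(\gamma)$ as in \eqref{GS}, we claim that
\be\label{h bound}
\log|h(x)|\leq\log\epsilon(\gamma)+C(1+d(\gamma0,x)),\qquad x\in\D,\ \gamma\in\Gamma.
\ee
The quotients $e_1/e_0$ of orthonormal pairs with flag in $\EE$ are uniformly bounded on compact sets. Indeed, if such pairs converge, then the quotients converge on every circle free of zeros of the limiting denominator, and the maximum principle applies inside the circle. By \eqref{GS}, Cauchy's estimate and the invariance of $z$, we get $|h\circ\gamma|\leq C\epsilon(\gamma)$ on a circle which surrounds $K$ and avoids the zeros of $dz$. The maximum principle gives the same bound on $K$. Together with \eqref{GS bounds} this proves \eqref{h bound} for $x\in\Theta$.

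In a cusp region, $h$ is a constant multiple of $(v_1'v_0-v_1v_0')/v_0^2$, with derivatives taken in $w$. The solutions and their derivatives grow at most polynomially in $|w|$. So $h$ is a quotient of bounded holomorphic functions on $\{\re w>0\}$, and it is holomorphic across the boundary line. Nevanlinna's factorization \cite[Theorems 9, 10]{dB68} gives
\[
\log|h(x)|\leq \sigma\re w+\int\log|h(x')|\,\omega_x(dx'),\qquad \sigma=\limsup_{w\to+\infty}\frac{\log|h|}{w}.
\]
By (ii), $h$ is bounded as $w\to+\infty$ along the real axis, so $\sigma\leq0$. The points $x'$ lie in $\Theta$, where \eqref{h bound} is known. The claim now follows from the triangle inequality, \eqref{cusp} and $d(x,\Theta)\leq d(\gamma0,x)$.

\noindent{\bf Step 3: The contradiction.}
Take the random walk of Theorem \ref{thm RW}(1). We have $R_{\gamma_k}=R_{g_k}\cdots R_{g_1}$. These matrices, acting on $V_\R$, satisfy the hypotheses of Theorem \ref{thm RW}(2), by Lemma \ref{lem monodromy} and because $k^{1-n}R_P^k$ tends to a matrix of rank one. Considering the real and imaginary parts of $v_0$, we obtain $\limsup k^{-1}\log\epsilon(\gamma_k)\leq\lambda_2-\lambda_1$ almost surely. Since $d(\gamma_k0,r_k\zeta)=o(k)$, the bound \eqref{h bound} yields
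\be
\limsup_{k\to\infty}\frac1k\log|h(r_k\zeta)|\leq\lambda_2-\lambda_1<0\qquad\text{for almost every }\zeta\in\partial\D.
\ee
By \eqref{h bound} with $\gamma={\rm id}$, the functions $k^{-1}\log|h(r_k\zeta)|$ have a common upper bound. Fatou's lemma shows that the mean of $\log|h|$ over the circle of radius $r_k$ tends to $-\infty$. But these means are finite and nondecreasing, by Jensen's formula. Thus $\EE$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor GW}]
Take $a_j=j/5$ for $1\leq j\leq4$. Put $k=3$ for $g=0$, $k=1$ for $g=1$, and $k=0$ for $g\geq2$. By the polynomial structure theorem of Chang, Guo and Li \cite{CGL21}, the series $(q\,d/dq)^kF_g$ converges near $0$ and, at $q=e^{2\pi\I t}$, is a rational function of $z$, $y_0$ and finitely many derivatives of $y_0$ and $t$ with respect to $z$. It therefore extends meromorphically to $\D$. We have shown that $t$ has a pole, so this series is BC by Lemma \ref{lem brownian}. A Brownian path does not return to $0$, so we can integrate $k$ times along it.
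\end{proof}

Finally we locate the singularities, using the real form $V_\R$.

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Suppose that a local inverse of $t$ continues along a path up to, but not including, its endpoint $t_*\in\C$. We show that $t_*$ is real or lies in a fixed countable set. We can then take for $S$ the image of this set under $t\mapsto e^{2\pi\I t}$, together with $0$.

Let $x(s)$, $0\leq s<1$, be the lifted path in $\D$. If it has a cluster point in $\D$, then it converges to that point, because $t^{-1}(t_*)$ is discrete. In this case $t_*$ is one of the countably many critical values of $t$. So assume that $x(s)$ leaves every compact subset of $\D$. Put $y=y_1-t_*y_0$, so that $y/y_0\to0$ along the path.

Suppose first that the projection of the path has a cluster point in $M$. Then there are subarcs of hyperbolic diameter $1$, tending to the end of the path, and elements $\gamma_k^{-1}$ which move them to arcs $J_k$ in a fixed compact set. A nonzero solution cannot vanish on a nondegenerate continuum, so compactness gives
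\[
c\|v\|\leq\max_{J_k}|v|\leq C\|v\|,\qquad v\in V.
\]
Hence $\|R_{\gamma_k}y\|=o(\|R_{\gamma_k}y_0\|)$. On the other hand $\|R_{\gamma_k}y\|\geq|\im t_*|\,\|R_{\gamma_k}y_0\|$ by Lemma \ref{lem cauchy}(3). So $t_*$ is real.

Otherwise the path eventually stays in one cusp region, and $\re w\to\infty$ along it. Let $Jv=(v,v',\dots,v^{(n-1)})$, with derivatives in $w$. In the variable $w$, the coefficients of the monic differential equation converge as $\re w\to\infty$. The same compactness argument, for arcs of diameter $1$ in the $w$-plane, gives $|Jy|=o(|Jy_0|)$ along the path.

The first order system for $Jv$ has a simple pole at the puncture. It therefore has a fundamental matrix $\Psi(e^{-w})e^{-wD}e^{-wN}$, where $\Psi$ is holomorphic and invertible at $0$, $D$ is the diagonal matrix of the exponents $\alpha_i$, and $N$ is nilpotent (the Levelt normal form, see \cite[Section 16]{IY08}). Thus $|Jv|$ is comparable to
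\[
\sum_{i=1}^ne^{-\alpha_i\re w}\,|Q_{i,v}(w)|,
\]
where the polynomials $Q_{i,v}$ depend linearly on $v$. For all but at most $n$ values of $t_*$, we have $\deg Q_{i,y}\geq\deg Q_{i,y_0}$ for every $i$, and then $|Jy|\geq c|Jy_0|$ for large $\re w$. So each of the countably many cusp regions contributes at most $n$ values of $t_*$.

(2) Define a linear form $\chi\neq0$ by $k^{1-n}R_P^kv\to\chi(v)y_0$. It is real on $V_\R$. Call $\gamma$ {\it good} if $\chi(R_\gamma y_0)\neq0$, and in this case put
\[
\tau(\gamma)=\frac{\chi(R_\gamma y_1)}{\chi(R_\gamma y_0)}\in\R .
\]
By Lemma \ref{lem monodromy}(2) there is a good element $g$, which we fix.

Let $\gamma$ be good. Then $\gamma P^kg$ is good for large $k$, and $\tau(\gamma P^kg)\to\tau(\gamma)$. Moreover $\tau(\gamma P^kg)\neq\tau(\gamma)$ for large $k$. Indeed, for $v=R_\gamma(y_1-\tau(\gamma)y_0)\neq0$, the leading coefficient of the polynomial $k\mapsto R_P^kv$ is a nonzero multiple of $y_0$, so $\chi(R_gR_P^kv)\neq0$ for large $k$.

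Choose a point $x_0$ and an arc $I$ from $x_0$ to $Px_0$ which avoids the zeros of $y_0$. Since $k^{1-n}R_P^kR_gy_0\to\chi(R_gy_0)y_0$, there is $k_0$ such that
\be\label{curve}
|v(x)|\leq C\|v\|\,|y_0(x)|,\qquad v\in V,
\ee
on all the arcs $gP^kI$ with $k\geq k_0$. Let $I_0$ be a nonconstant path from $x_0$ to $gP^{k_0}x_0$ avoiding the zeros of $y_0$, and let $L$ be $I_0$ followed by these arcs. Then \eqref{curve} holds on $L$. It follows that $t\circ\gamma P^k\to\tau(\gamma)$ uniformly on $L$, for every good $\gamma$.

Put $\gamma_0=g$ and $\gamma_i=\gamma_{i-1}P^{k_i}g$. Here $k_i\geq k_0$ is taken so large that $\gamma_i$ is good and
\[
|\tau(\gamma_i)-\tau(\gamma_{i-1})|<2^{-i},\qquad |t-\tau(\gamma_{i-1})|<2^{-i}\ \text{ on }\gamma_{i-1}P^{k_i}L.
\]
For $i=1,2,\dots$, follow the curve $\gamma_{i-1}P^{k_i}L$ from $\gamma_{i-1}P^{k_i}x_0$ to $\gamma_iP^{k_{i+1}}x_0$. These pieces form a path along which $t$ tends to the real number $\lim\tau(\gamma_i)$. At each stage there are two choices of $k_i$ giving distinct values $\tau(\gamma_i)$, both as close to $\tau(\gamma_{i-1})$ as we wish. So the possible limits contain a Cantor set.

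Each piece starts with a translate of $I_0$, on which $z$ is nonconstant. Hence $z$ has no limit along the path. We join the path to the initial sheet near $z=0$, and perturb it, by amounts tending to zero fast enough, to avoid the poles and critical points of $t$. Its image under $e^{2\pi\I t}$ has the required properties.
\end{proof}

\section{Comparison between mirror maps and modular functions}\label{sec4}
The threshold $n=4$ can be read from the density of the beta product $X$, which behaves like $(1-x)^{n/2-1}$ at the endpoint $1$. For $n=2$ the density does not vanish there, so $p(0)\neq0$ in \eqref{sheet} and the rescaling produces no zero. For $n=3$ it vanishes like a square root, so the solutions are not all critical at $\xi=0$ and the function \eqref{h} can have poles. These are exactly the modular cases of \cite{KR12}.

For general operators the order alone decides nothing. The symmetric powers of the operator \eqref{hyp} with $a_1=a_2=1/2$ are admissible and irreducible, and have arbitrarily large order. With the same $\kappa$ they all have the same flat coordinate, so the unit circle is a natural boundary for their mirror maps. Thus the conifold point cannot simply be omitted from Theorem \ref{thm2}(2). We expect that the criterion in Theorem \ref{thm2}(1) is sharp, but we have not proved this.

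\begin{conj}
Let $\LL$ be admissible and irreducible, and suppose that no branch of $t$ has a pole, even at a point of finite local monodromy. Then $\zz$ is not BC.
\end{conj}

Theorem \ref{thm3}(1) shows that $\zz$ continues up to the unit circle along all but countably many rays from the origin. Our argument does not say which rays cross the circle, because a straight line can miss the small sets in \eqref{capacity}. Theorem \ref{thm1} suggests the following analogue of Gross's star theorem for inverses of meromorphic functions.

\begin{conj}
The mirror map of a self-dual hypergeometric operator of order $n\geq4$ continues analytically along the whole ray $\{re^{\I\phi}:r\geq0\}$ for almost every $\phi$.
\end{conj}

\begin{thebibliography}{CdOGP91}
\bibitem[BL96]{BL96} W.~Ballmann and F.~Ledrappier, Discretization of positive harmonic functions on Riemannian manifolds and Martin boundary, S\'emin.\ Congr.\ {\bf1}, Soc.\ Math.\ France, 1996, 77--92.
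\bibitem[BH89]{BH89} F.~Beukers and G.~Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent.\ Math.\ {\bf95} (1989), 325--354.
\bibitem[BL85]{BL85} P.~Bougerol and J.~Lacroix, {\it Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.
\bibitem[dB68]{dB68} L.~de Branges, {\it Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem[CDFG13]{CDFG13} G.~Calsamiglia, B.~Deroin, S.~Frankel and A.~Guillot, Singular sets of holonomy maps for algebraic foliations, J.\ Eur.\ Math.\ Soc.\ {\bf15} (2013), 1067--1099.
\bibitem[CdOGP91]{CdOGP91} P.~Candelas, X.~de la Ossa, P.~Green and L.~Parkes, A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory, Nuclear Phys.\ B {\bf359} (1991), 21--74.
\bibitem[CGL21]{CGL21} H.-L.~Chang, S.~Guo and J.~Li, Polynomial structure of Gromov--Witten potential of quintic 3-folds, Ann.\ of Math.\ {\bf194} (2021), 585--645. arXiv:1809.11058.
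\bibitem[CGYZ26]{CGYZ26} H.-L.~Chang, S.~Guo, L.~You and H.~Zhang, Conifold gap for the quintic threefold, arXiv:2609.13921.
\bibitem[EKMZ18]{EKMZ18} A.~Eskin, M.~Kontsevich, M.~M\"oller and A.~Zorich, Lower bounds for Lyapunov exponents of flat bundles on curves, Geom.\ Topol.\ {\bf22} (2018), 2299--2338.
\bibitem[Fur71]{Fur71} H.~Furstenberg, Random walks and discrete subgroups of Lie groups, in: Advances in Probability and Related Topics {\bf1}, Dekker, 1971, 1--63.
\bibitem[Has16]{Has16} T.~Hasebe, Free infinite divisibility for powers of random variables, ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.\ {\bf13} (2016), 309--336. arXiv:1509.08614.
\bibitem[Hus17]{Hus17} N.~Hussenot Desenonges, Analytic continuation of holonomy germs of Riccati foliations along Brownian paths, Ergodic Theory Dynam.\ Systems {\bf37} (2017), 1887--1914.
\bibitem[IY08]{IY08} Yu.~Ilyashenko and S.~Yakovenko, {\it Lectures on Analytic Differential Equations}, Amer.\ Math.\ Soc., 2008.
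\bibitem[Ive14]{Ive14} F.~Iversen, {\it Recherches sur les fonctions inverses des fonctions m\'eromorphes}, thesis, Helsingfors, 1914.
\bibitem[Kai00]{Kai00} V.~A.~Kaimanovich, The Poisson formula for groups with hyperbolic properties, Ann.\ of Math.\ {\bf152} (2000), 659--692.
\bibitem[KR10]{KR10} C.~Krattenthaler and T.~Rivoal, On the integrality of the Taylor coefficients of mirror maps, Duke Math.\ J.\ {\bf151} (2010), 175--218.
\bibitem[KR12]{KR12} C.~Krattenthaler and T.~Rivoal, Analytic properties of mirror maps, J.\ Aust.\ Math.\ Soc.\ {\bf92} (2012), 195--235. arXiv:1102.5375.
\bibitem[LY96]{LY96} B.~H.~Lian and S.-T.~Yau, Arithmetic properties of mirror map and quantum coupling, Comm.\ Math.\ Phys.\ {\bf176} (1996), 163--191.
\end{thebibliography}

\end{document}
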